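\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Critical points of the heat kernel]{On the critical points of the heat kernel on flat two-tori and a conjecture of Luo and Wei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the heat kernel of any flat two-dimensional torus has, at any time, exactly four or exactly six critical points, and that each of its local minima is global. This is the heat kernel analogue of the Lin--Wang theorem on Green functions, and it settles a conjecture of Luo and Wei on translated theta functions. A single real analytic threshold separates the two cases. For every summable completely monotone potential we confine the nontrivial critical points to two explicit triangles, and we show that the bound six already fails for a sum of two Gaussians. The proofs use no numerical computation.
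\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The heat kernel of a flat torus}
Let $\Lambda\subset\R^2$ be a lattice with cell area $|\Lambda|$ and dual lattice $\Lambda^*$. The heat kernel of $\T=\R^2/\Lambda$ at time $t>0$ is the translated theta function
\begin{equation}\label{H}
H_t(x)=\frac1{4\pi t}\sum_{\lambda\in\Lambda}e^{-|x-\lambda|^2/4t}
=\frac1{|\Lambda|}\sum_{k\in\Lambda^*}e^{-4\pi^2t|k|^2}e^{2\pi ik\cdot x}.
\end{equation}
The second series shows that $0$ is a nondegenerate global maximum. Since $H_t$ is even, the three half periods are also critical points. We call these four critical points \emph{trivial}.

The minima, or cold spots, are harder to find, because in general they move with $t$. They give the relative position of the two vortex lattices in a two-component Bose--Einstein condensate \cite{MH}, the optimal charges in Born's problem \cite{BK}, and the polarization of the lattice \cite{BMVZ,BFS}. On a rectangular torus $H_t$ factorizes, and on the hexagonal torus the minima were found by Baernstein \cite{Ba}. In their proof that the hexagonal torus has the warmest cold spot, B\'etermin, Faulhuber and Steinerberger \cite{BFS} point out how little control one has over the minimum point on other tori, and they work with a substitute for it.

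For the Green function of $\T$, Lin and Wang \cite{LinWang} proved that there are either three or five critical points; see also \cite{BE,LinWang2}. In their work on the Mueller--Ho conjecture, Luo and Wei \cite{LW} conjectured the corresponding alternative for
\begin{equation}\label{J}
J(z;a,b)=\sum_{(m,n)\in\Z^2}e^{-\pi|mz-n|^2/\operatorname{Im}z}\cos2\pi(ma+nb),
\end{equation}
namely that \emph{for each $z$ in the upper half plane, $J(z;\cdot,\cdot)$ has either four or six critical points}. In lattice coordinates, \eqref{J} is the case $|\Lambda|=1$, $t=1/4\pi$ of \eqref{H}. The closest result we know is in their recent paper \cite{LW2}. There, explicit estimates show that $(\frac12,\frac12)$ is the only minimizer of $J(z;\cdot,\cdot)$ when $0\le\operatorname{Re}z\le0.39$ and $0.92\le\operatorname{Im}z\le2$, and localize the minimizers when $z$ is close to $e^{i\pi/3}$. Here we classify the critical points for all tori and all times.

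\subsection{The number of critical points and the phase transition}
Every planar lattice has an obtuse superbase \cite{CS}. This consists of vectors $\omega_1,\omega_2,\omega_3$ such that $\omega_1,\omega_2$ is a basis and
\[
\omega_1+\omega_2+\omega_3=0,\qquad \omega_i\cdot\omega_j\le0\quad(i\ne j).
\]
The half periods are $e_j=\omega_j/2$. The pair $(\Lambda,t)$ enters the problem only through the rescaled Selling parameters
\begin{equation}\label{p}
p_i=-\frac{4\pi^2t}{|\Lambda|^2}\,\omega_j\cdot\omega_l\ge0,\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}
At most one of them vanishes, and one does exactly when $\Lambda$ is rectangular. Every triple of positive numbers occurs. The ordering $|\omega_1|\le|\omega_2|\le|\omega_3|$ is equivalent to $p_1\ge p_2\ge p_3$.

\begin{theorem}[{\bf Four or six critical points}]\label{Th1}
For every lattice $\Lambda$ and every $t>0$, exactly one of the following holds.
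\begin{itemize}
\item Case A: $H_t$ has four critical points. One half period is the unique global minimum, and the other two are nondegenerate saddles.
\item Case B: $H_t$ has six critical points. The three half periods are nondegenerate saddles, and the two nontrivial critical points $\pm\xi$ are nondegenerate global minima.
\end{itemize}
In particular, the conjecture of Luo and Wei is true, and every local minimum of $H_t$ is global.
\end{theorem}

\begin{remark}
The last assertion fails in dimension three. For the face-centred cubic lattice and small $t$, the tetrahedral holes are local minima, but the octahedral holes are colder.
\end{remark}

The next theorem decides which case occurs.

\begin{theorem}[{\bf A single analytic threshold}]\label{Th2}
There is a symmetric real analytic function $\sigma$ on $(0,\infty)^2$, with $0<\sigma(p_1,p_2)<\min\{p_1,p_2\}$, such that the following holds whenever $p_1\ge p_2\ge p_3$.
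\begin{itemize}
\item If $p_3\le\sigma(p_1,p_2)$, then Case A holds and the minimum is at $e_3$. This minimum is degenerate exactly when $p_3=\sigma(p_1,p_2)$.
\item If $p_3>\sigma(p_1,p_2)$, then Case B holds. The minima $\pm\xi$ tend to $e_3$ as $p_3$ decreases to $\sigma(p_1,p_2)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
Let $|\omega_1|\le|\omega_2|\le|\omega_3|$. If $\Lambda$ is rectangular, then $H_t$ has four critical points for all $t$. If $|\omega_2|=|\omega_3|$, it has six for all $t$. On every other torus it has six for small $t$ and four for large $t$.
\end{corollary}

For tori of the last kind, we do not prove that the number changes only once as $t$ grows.

\subsection{Completely monotone potentials}
Let $\mathcal F\not\equiv0$ be completely monotone on $(0,\infty)$, with $\mathcal F(r)=O(r^{-1-\varepsilon})$ at infinity for some $\varepsilon>0$. By Bernstein's theorem \cite{Bern}, there is a positive measure $\mu$ on $(0,\infty)$ such that
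\begin{equation}\label{U}
U_{\mathcal F}(x):=\sum_{\lambda\in\Lambda}\mathcal F(|x-\lambda|^2)=\int_0^\infty H_t(x)\,d\mu(t),\qquad x\in\T\setminus\{0\}.
\end{equation}
Let $\Delta$ be the open triangle whose vertices are the midpoints of the sides of the lattice triangle $0,\omega_1,-\omega_2$.

\begin{theorem}[{\bf The location is universal, the number is not}]\label{Th3}
Suppose that $\Lambda$ is not rectangular.
\begin{itemize}
\item[(a)] For every $\mathcal F$ as above, all nontrivial critical points of $U_{\mathcal F}$ lie in $\Delta\cup(-\Delta)$.
\item[(b)] If $|\omega_1|<|\omega_2|=|\omega_3|$, there are $t,A>0$ such that $H_1+AH_t$ has at least eight critical points.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) covers the Yukawa potentials and the summable Riesz potentials. For the Green function, the same triangles were found by Chen, Kuo, Lin and Wang \cite{CKLW}.
\end{remark}

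Our starting point is the idea behind the minimum principle of Luo, Wei and Zou \cite{LWZ}, which builds on Montgomery \cite{Mon}. One writes a planar theta function through the one-dimensional theta function $\vartheta$, reads the sign of a derivative from the positivity of $-\vartheta'(s)/\sin s$, and transfers this sign to other potentials by Bernstein's theorem. In \cite{LWZ} the derivative is taken in the lattice shape, and error terms have to be estimated. We differentiate in the position and use a representation with three factors $\vartheta$, for which the argument has no error terms. This gives Theorem \ref{Th3}(a) and the sign information at the half periods needed for Theorems \ref{Th1} and \ref{Th2}.

By Theorem \ref{Th3}(b), no argument that is linear in $H_t$ can count the critical points. For the count we average $\log\big(H_t(z+x)H_t(z-x)\big)$ over $z$. This shows that $\log H_t$ is a convex function of suitable affine coordinates on a Kummer surface. A sign test at six complex half periods then shows that the tangent plane at a nontrivial critical point is a supporting plane. The addition formula and the description of the tangent planes that we use are classical \cite{BL,Hud}. The addition formula was used to prove inequalities for Gaussian lattice sums by Regev and Stephens-Davidowitz \cite{RS}.

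Section \ref{Pre} contains the gradient formula and the facts on theta functions that we need. Theorem \ref{Th1} is proved in Section \ref{S3}, and the other results in Section \ref{S4}. A one-dimensional lemma is proved in the appendix.

\section{Preliminaries: a gradient formula and theta functions of second order}\label{Pre}

From now on the $p_j$ are not ordered, and they are all positive unless we say otherwise.

\subsection{The gradient formula}
For $p>0$, let
\[
\vartheta(p;s)=\sum_{n\in\Z}e^{-pn^2+ins},\qquad
\chi(p;s)=\sum_{n\in\Z+\frac12}e^{-pn^2+ins}.
\]
Both are real and even in $s$, and primes denote $s$-derivatives. Jacobi's triple product reads $\vartheta(p;s)=g(p;\cos s)$, where
\begin{equation}\label{triple}
g(p;u)=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}u+q^{4n-2}),\qquad q=e^{-p}.
\end{equation}
The following lemma is proved in the appendix. Its first part is the positivity of $-\vartheta'/\sin s$ used in \cite[Lemma 2.2]{LWZ}.

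\begin{lemma}\label{L1d}
\begin{itemize}
\item[(i)] $g>0$ and $\partial_ug>0$ for $u\in[-1,1]$. In particular $\vartheta>0$, and $\vartheta'<0$ on $(0,\pi)$. As $p\to\infty$, $g\to1$ and $e^p\partial_ug\to2$ uniformly on $[-1,1]$.
\item[(ii)] $\vartheta''/\vartheta$ is strictly increasing on $(0,\pi)$.
\item[(iii)] $\chi>0$ on $(-\pi,\pi)$, $\chi'<0$ on $(0,2\pi)$, and $\chi/\vartheta$ is strictly decreasing on $(0,\pi)$.
\end{itemize}
\end{lemma}

We write $\vartheta_j,\chi_j,g_j$ for these functions with $p=p_j$. Put
\[
x=\frac1{2\pi}(\varphi_1\omega_1+\varphi_2\omega_2+\varphi_3\omega_3),\qquad
Z(\varphi)=|\Lambda|H_t(x),\qquad\partial_j=\frac\partial{\partial\varphi_j}.
\]
Thus $\partial_j$ is the derivative along $\omega_j/2\pi$, and $e_3$ corresponds to $\varphi=(0,0,\pi)$. With $m_j=k\cdot\omega_j$, Selling's formula states that $4\pi^2t|k|^2=\sum_jp_jm_j^2$. (Both sides are quadratic forms in $k$, and they agree when $k$ is perpendicular to one of the $\omega_j$.) Hence \eqref{H} becomes
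\begin{equation}\label{Z}
Z(\varphi)=\sum_{\substack{m\in\Z^3\\m_1+m_2+m_3=0}}e^{-\sum_jp_jm_j^2+im\cdot\varphi}
=\frac1{2\pi}\int_{-\pi}^{\pi}\prod_{j=1}^3\vartheta_j(\varphi_j+s)\,ds.
\end{equation}

\begin{lemma}\label{Lgrad}
Let $n_j=(\cos\varphi_j,\sin\varphi_j)$. For $\{i,j,l\}=\{1,2,3\}$, let
\[
K_{ij}(\varphi)=\frac1{2\pi}\int_{|y|<1}g_i'(n_i\cdot y)\,g_j'(n_j\cdot y)\,g_l(n_l\cdot y)\,dy .
\]
Then $K_{ij}=K_{ji}>0$ and
\begin{equation}\label{grad}
\partial_iZ=-\sum_{j\ne i}K_{ij}\sin(\varphi_i-\varphi_j).
\end{equation}
If all $p_j\to\infty$, then $K_{ij}=(2+o(1))e^{-p_i-p_j}$.
\end{lemma}

\begin{proof}
By \eqref{Z}, $Z$ is the mean of $\prod_jg_j(n_j\cdot y)$ over the unit circle. Let $n_1^\perp=(-\sin\varphi_1,\cos\varphi_1)$. The divergence theorem gives
\[
2\pi\,\partial_1Z=\int_{|y|=1}(n_1^\perp\cdot y)\,g_1'g_2g_3
=\int_{|y|<1}n_1^\perp\cdot\nabla_y(g_1'g_2g_3)\,dy .
\]
Since $n_1^\perp\cdot n_j=-\sin(\varphi_1-\varphi_j)$, this is \eqref{grad} for $i=1$, and the other indices are symmetric. The remaining assertions follow from Lemma \ref{L1d}(i).
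\end{proof}

At a half period all the sines in \eqref{grad} vanish. So, for $\partial_v=\sum_jv_j\partial_j$,
\begin{equation}\label{hess}
\partial_v^2Z(e_3)=K_{13}(v_1-v_3)^2+K_{23}(v_2-v_3)^2-K_{12}(v_1-v_2)^2 .
\end{equation}
In particular, by symmetry,
\begin{equation}\label{posdir}
\partial_j^2Z(e_j)>0,\qquad j=1,2,3.
\end{equation}

\subsection{Theta functions of second order}
Write $x=w_1\omega_1+w_2\omega_2$, so that $2\pi w_j=\varphi_j-\varphi_3$ and $\T$ is identified with $\R^2/\Z^2$. Define the positive definite matrix $Q$ by
\[
\pi\,m\cdot Qm=p_1m_1^2+p_2m_2^2+p_3(m_1+m_2)^2 .
\]
For $c,d\in\Z^2$ and $w\in\C^2$, let
\[
\theta_{c,d}(w)=\sum_{m\in\Z^2+c/2}e^{-\pi m\cdot Qm+2\pi im\cdot(w+d/2)},\qquad\theta=\theta_{0,0}.
\]
Then $\theta=Z>0$ on $\T$, and $\theta$ is the Riemann theta function of the abelian surface $\C^2/\Gamma$, where $\Gamma=\Z^2+iQ\Z^2$. The pair $(c,d)$ is called even or odd according to the parity of $c\cdot d$. The series give
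\begin{gather}
\overline{\theta_{c,d}(w)}=\theta_{c,d}(\bar w),\qquad\theta_{c,d}(-w)=(-1)^{c\cdot d}\theta_{c,d}(w),\label{par}\\
\theta_{c,d}(w+d'/2)=\theta_{c,d+d'}(w),\label{shift1}\\
\theta_{c,d}(w+iQc'/2)=e^{\pi c'\cdot Qc'/4-\pi ic'\cdot(w+d/2)}\,\theta_{c+c',d}(w).\label{shift2}
\end{gather}
As in \eqref{Z}, for real $w$ we have
\begin{equation}\label{Zchi}
\theta_{c,0}(w)=\frac1{2\pi}\int_{-\pi}^\pi\chi_i(\varphi_i+s)\,\chi_j(\varphi_j+s)\,\vartheta_l(\varphi_l+s)\,ds,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$ and $l=1,2,3$ for $c=(0,1),(1,0),(1,1)$ respectively.

\begin{lemma}\label{Leven}
If $(c,d)$ is even, then $\theta_{c,d}(0)\ne0$.
\end{lemma}

\begin{proof}
We may assume $c,d\in\{0,1\}^2$. If $c=0$ or $d=0$, the value is positive. Otherwise $d/2$ is the half period $e_l$, with $l$ as in \eqref{Zchi}. Then $2\pi\,\theta_{c,d}(0)=\pm\int_{-\pi}^\pi\chi_i(s)\chi_j(s)\vartheta_l(\pi+s)\,ds$, and the integrand is positive by Lemma \ref{L1d}.
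\end{proof}

For $c\in\{0,1\}^2$, let
\[
\Theta_c(w)=\sum_{m\in2\Z^2+c}e^{-\pi m\cdot Qm/2+2\pi im\cdot w}.
\]
These four functions are even and $\Z^2$-periodic, and they are real and linearly independent on $\T$. Let $V$ be their complex span and $V_\R$ their real span. The substitution $(m,n)\mapsto(m+n,m-n)$ in the product of two theta series gives the addition formula
\begin{equation}\label{add}
E_a(w):=\theta(w+a)\theta(w-a)=\sum_c\Theta_c(a)\Theta_c(w),\qquad a,w\in\C^2 .
\end{equation}
Thus $E_a\in V$, $E_a(w)=E_w(a)$ and $E_0=\theta^2$. At the complex half period $\delta_{c,d}=(d+iQc)/2$, formulas \eqref{par}--\eqref{shift2} give
\begin{equation}\label{Edelta}
E_a(\delta_{c,d})=e^{\pi c\cdot Qc/2}\,\theta_{c,d}(a)^2 .
\end{equation}
In particular, $\theta(\delta_{c,d})=0$ when $(c,d)$ is odd.

A principally polarized abelian surface is either the Jacobian of a smooth curve or a product of two elliptic curves, and in the second case an even theta constant vanishes. Lemma \ref{Leven} excludes the second case. We may therefore use the following classical facts; see \cite[Theorem 4.8.1 and Corollary 11.8.2]{BL}.

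\begin{thmA}
\begin{itemize}
\item[(i)] The zero divisor $C$ of $\theta$ in $\C^2/\Gamma$ is a smooth irreducible curve. Any two translates of $C$ meet, and $C+a=C$ only if $a\in\Gamma$.
\item[(ii)] The $\Theta_c$ have no common zero, and the map $w\mapsto[\Theta_c(w)]_c\in\mathbb P^3$ is an immersion at every $w$ with $2w\notin\Gamma$.
\end{itemize}
\end{thmA}

The divisor of $E_a$ is the sum of $C+a$ and $C-a$. Hence (i) implies that
\begin{equation}\label{inj}
E_a\text{ and }E_{a'}\text{ are proportional only if }a'\equiv\pm a\pmod\Gamma .
\end{equation}

\section{Minimum principle: proof of Theorem \ref{Th1}}\label{S3}

Theorem \ref{Th1} will follow from the next statement, which says that a first or second order condition at one point already forces a global minimum. We write $D^2$ for the Hessian.

\begin{proposition}\label{Pmin}
\begin{itemize}
\item[(a)] If $\xi$ is a nontrivial critical point of $\theta$ on $\T$, then $\theta(w)>\theta(\xi)$ for all $w\in\T\setminus\{\pm\xi\}$, and $D^2\theta(\xi)$ is positive definite.
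\item[(b)] If $D^2\theta(e_j)$ is positive semidefinite, then $\theta(w)>\theta(e_j)$ for all $w\in\T\setminus\{e_j\}$.
\end{itemize}
\end{proposition}

The proof rests on three lemmas about quotients $F/\theta^2$ with $F\in V_\R$. These quotients are even functions on $\T$, so they have the same trivial critical points as $\theta$. There are six odd pairs $(c,d)$ with $c,d\in\{0,1\}^2$. Each nonzero $c$ occurs in exactly two of them, and so does each nonzero $d$. Define
\[
\mathcal C=\{F\in V_\R:\ F(\delta_{c,d})>0\text{ for the six odd pairs}\},
\]
and define $\overline{\mathcal C}$ in the same way with $\ge$ in place of $>$. The values $F(\delta_{c,d})$ are real, by the series for $\Theta_c$. Both cones are invariant under addition of real multiples of $\theta^2$.

\begin{lemma}\label{Ltangent}
Let $F\in\mathcal C$. Every nontrivial critical point of $f=F/\theta^2$ on $\T$ is a global maximum of $f$, and there are finitely many such points.
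\end{lemma}

\begin{proof}
Let $\xi$ be such a point. After subtracting $f(\xi)\theta^2$ from $F$, we may assume that $F$ and $\nabla F$ vanish at $\xi$. By Theorem A(ii), the elements of $V$ with this property form a space of dimension one. By Theorem A(i), there is $a\in\C^2$ with
\[
\theta(\xi+a)=\theta(\xi-a)=0 .
\]
Then $E_a$ lies in the same space, so $F=\gamma E_a$ with $\gamma\in\C\setminus\{0\}$. By \eqref{Edelta},
\begin{equation}\label{test}
\gamma\,\theta_{c,d}(a)^2>0\qquad\text{for the six odd pairs }(c,d).
\end{equation}
Since $F$ is real, we also have $F=\bar\gamma E_{\bar a}$. So $\bar a\equiv\pm a\pmod\Gamma$ by \eqref{inj}.

\smallskip\noindent
{\bf Case 1: $\bar a\equiv a$.} Then $a=y+iQc'/2$ with $y\in\R^2$ and $c'\in\Z^2$. By \eqref{shift2},
\[
\gamma\,\theta_{c,d}(a)^2=\gamma'(-1)^{c'\cdot d}\,\theta_{c+c',d}(y)^2,
\]
where $\gamma'$ does not depend on $(c,d)$ and $\theta_{c+c',d}(y)$ is real. By \eqref{test}, the sign $(-1)^{c'\cdot d}$ is the same for the three nonzero $d\in\{0,1\}^2$. This forces $c'\in2\Z^2$. Then $\xi+a$ is real modulo $\Gamma$, which contradicts $\theta(\xi+a)=0$. So this case does not occur.

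\smallskip\noindent
{\bf Case 2: $\bar a\equiv-a$.} Then $a=d'/2+ib$ with $b\in\R^2$ and $d'\in\Z^2$. By \eqref{par} and \eqref{shift1}, for odd $(c,d)$,
\[
\theta_{c,d}(a)^2=\theta_{c,d+d'}(ib)^2=-(-1)^{c\cdot d'}|\theta_{c,d+d'}(ib)|^2 .
\]
By \eqref{test}, the sign $(-1)^{c\cdot d'}$ is the same for the three nonzero $c$. Hence $d'\in2\Z^2$, and then $\gamma<0$. We may take $a=ib$, and for real $w$ we obtain
\begin{equation}\label{square}
F(w)=\gamma\,|\theta(w+ib)|^2\le0=F(\xi).
\end{equation}
Thus $\xi$ is a global maximum of $f$.

It follows that every other nontrivial critical point is a real zero of $F$. By \eqref{square} and \eqref{par}, it lies on both $C+a$ and $C-a$. Since Case 1 is excluded, $2a=a-\bar a\notin\Gamma$. So these two irreducible curves are distinct, and their intersection is finite.
\end{proof}

The second lemma describes the behaviour at the half periods. It is also the main step in the proof of Theorem \ref{Th2}.

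\begin{lemma}\label{Lconcave}
If $F\in\overline{\mathcal C}$ is not a multiple of $\theta^2$, then
\[
\partial_j^2(F/\theta^2)(e_j)<0,\qquad j=1,2,3 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1: generators of the cone.} For nonzero $c',d'\in\{0,1\}^2$, let
\[
A_{d'}=\theta_{0,d'}^2=E_{d'/2},\qquad
B_{c'}=-\theta_{c',0}^2=-e^{-\pi c'\cdot Qc'/2}E_{iQc'/2}.
\]
These six functions belong to $V_\R$. For odd $(c,d)$, the evaluation $L_{c,d}(F)=F(\delta_{c,d})$ is a linear form on the three-dimensional space $W=V_\R/\R\theta^2$. By \eqref{shift1}, \eqref{shift2} and \eqref{Edelta}, the numbers $L_{c,d}(A_{d'})$ and $L_{c,d}(B_{c'})$ are positive multiples of $\theta_{c,d+d'}(0)^2$ and of $-(-1)^{c'\cdot d}\theta_{c+c',d}(0)^2$ respectively. So Lemma \ref{Leven} gives
\begin{align*}
L_{c,d}(A_{d'})&=0\ \text{ if }c\cdot d'\text{ is even},&L_{c,d}(A_{d'})&>0\ \text{ otherwise},\\
L_{c,d}(B_{c'})&=0\ \text{ if }c'\cdot d\text{ is even},&L_{c,d}(B_{c'})&>0\ \text{ otherwise}.
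\end{align*}
Thus each $A_{d'}$ is annihilated by exactly two of the forms, which have the same $c$. Each $B_{c'}$ is annihilated by exactly two, which have the same $d$. These six pairs of forms are different.

The two forms in a pair are linearly independent: both are nonzero, and one of our six functions is annihilated by just one of them. Any third form is independent of these two, since it does not vanish on their common kernel. Consequently the image of $\overline{\mathcal C}$ in $W$ is a pointed cone, and our six functions span six different extreme rays of it. A pointed cone in $\R^3$ defined by six inequalities has at most six extreme rays. Hence
\[
F=\gamma\theta^2+\sum_{d'}\alpha_{d'}A_{d'}+\sum_{c'}\beta_{c'}B_{c'},
\]
where $\gamma\in\R$ and the $\alpha_{d'},\beta_{c'}$ are nonnegative and not all zero.

It therefore suffices to treat the six generators. By \eqref{Z} and \eqref{Zchi}, relabelling the superbase permutes them, so we may take $j=3$.

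\smallskip\noindent
{\bf Step 2: the four generators that do not vanish at $e_3$.} We restrict to the line $\varphi=(0,0,\phi)$. For a continuous, even, $2\pi$-periodic function $r$, let
\[
S_r(\phi)=\frac1{2\pi}\int_{-\pi}^\pi r(s)\,\vartheta_1(s)\vartheta_2(s)\vartheta_3(\phi+s)\,ds .
\]
Then $\theta=S_1$ on this line, and $S_r'(\pi)=0$ by symmetry. Therefore
\begin{equation}\label{cov}
\Big(\frac{S_r}{S_1}\Big)''(\pi)=\int rh\,d\nu-\int r\,d\nu\int h\,d\nu,
\qquad h(s)=\frac{\vartheta_3''(\pi-s)}{\vartheta_3(\pi-s)},
\end{equation}
where $\nu$ is the probability measure on $(0,\pi)$ with density proportional to $\vartheta_1(s)\vartheta_2(s)\vartheta_3(\pi-s)$. By Lemma \ref{L1d}(ii), $h$ is strictly decreasing. By Chebyshev's integral inequality, \eqref{cov} is negative if $r$ is strictly increasing on $(0,\pi)$, and positive if $r$ is strictly decreasing there.

By \eqref{Z} and \eqref{Zchi}, on this line
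\begin{align*}
\theta_{0,d'}&=S_r\quad\text{with}\quad r(s)=\frac{\vartheta_1(s+\pi d_1')\,\vartheta_2(s+\pi d_2')}{\vartheta_1(s)\,\vartheta_2(s)},\\
\theta_{(1,1),0}&=S_r\quad\text{with}\quad r(s)=\frac{\chi_1(s)\,\chi_2(s)}{\vartheta_1(s)\,\vartheta_2(s)}.
\end{align*}
By Lemma \ref{L1d}, both functions $r$ are positive on $(0,\pi)$, the first is strictly increasing, and the second is strictly decreasing. In both cases $S_r/S_1$ is positive at $\pi$ and has zero derivative there, so squaring it preserves the sign of its second derivative. This proves the claim for the three $A_{d'}$ and for $B_{(1,1)}$.

\smallskip\noindent
{\bf Step 3: the remaining two generators.} The function $\theta_{(1,0),0}$ vanishes at $e_3$, by parity. By \eqref{Zchi} and Lemma \ref{L1d}(iii), at $\varphi=(0,0,\pi)$ we have
\[
\partial_3\theta_{(1,0),0}=\frac1{2\pi}\int_{-\pi}^\pi\chi_1(s)\vartheta_2(s)\chi_3'(\pi+s)\,ds<0 .
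\]
Hence $\partial_3^2(B_{(1,0)}/\theta^2)=-2(\partial_3\theta_{(1,0),0}/\theta)^2<0$ at $e_3$. The case of $B_{(0,1)}$ is symmetric.
\end{proof}

\begin{lemma}\label{Lindex}
Let $F\in\mathcal C$ and $f=F/\theta^2$. If $D^2f(e_j)$ is negative definite, then $e_j$ is a global maximum of $f$ on $\T$.
\end{lemma}

\begin{proof}
By Lemma \ref{Ltangent}, $f$ has finitely many critical points. By the Poincar\'e--Hopf theorem, the indices of $\nabla f$ at these points add up to zero. A local extremum has index $1$, and a critical point with nonzero Hessian has index at least $-1$.

The nontrivial critical points are maxima, so they have index $1$. By Lemma \ref{Lconcave}, the half periods have nonzero Hessians and are not local minima. So the minimum of $f$ is at $0$. The points $0$ and $e_j$ contribute $2$ to the sum of the indices, and the other two half periods contribute at least $-2$. Hence those two half periods have index $-1$, and there are no nontrivial critical points. The maximum of $f$ can then only be at $e_j$.
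\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmin}]
Fix $\xi\in\T$, and let $dz$ be the Haar probability measure on $\T$. For $z,w\in\T$, put
\[
R(z,w)=\frac{\theta(w+z)\theta(w-z)}{\theta(w)^2}>0,\qquad\rho(z,w)=\frac{R(z,w)}{R(z,\xi)} .
\]
Since $\int_\T\log\theta(w\pm z)\,dz$ does not depend on $w$, we have
\[
\int_\T\log\rho(z,w)\,dz=2\log\theta(\xi)-2\log\theta(w).
\]
We rewrite this as
\begin{equation}\label{key}
2\log\theta(w)-2\log\theta(\xi)=G(w)-f(w),
\end{equation}
where
\[
G(w)=\int_\T(\rho-1-\log\rho)\,dz,\qquad f(w)=\int_\T(\rho-1)\,dz .
\]
Note that $G\ge0$ and $G(\xi)=f(\xi)=0$. If $G(w)=0$, then $\rho(\cdot,w)\equiv1$, so $E_w$ and $E_\xi$ are proportional. By \eqref{inj},
\begin{equation}\label{Gpos}
G(w)>0\qquad\text{for }w\ne\pm\xi .
\end{equation}
Differentiating in $w$, we also find that
\begin{equation}\label{Ghess}
\nabla G(\xi)=0,\qquad\partial_v^2G(\xi)=\int_\T\big(\partial_v\rho(z,\xi)\big)^2dz .
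\end{equation}
Moreover $f=F/\theta^2$, where by \eqref{add}
\[
F=\int_\T\frac{E_z}{R(z,\xi)}\,dz-\theta^2\in V_\R .
\]
For odd $(c,d)$, formula \eqref{Edelta} gives
\[
F(\delta_{c,d})=e^{\pi c\cdot Qc/2}\int_\T\frac{\theta_{c,d}(z)^2}{R(z,\xi)}\,dz>0,
\]
because $\theta_{c,d}$ is real on $\R^2$ and not identically zero. Thus $F\in\mathcal C$.

\smallskip
(a) Let $\xi$ be a nontrivial critical point of $\theta$. By \eqref{key} and \eqref{Ghess}, it is a critical point of $f$. Lemma \ref{Ltangent} gives $f\le f(\xi)=0$. So \eqref{key} and \eqref{Gpos} show that $\theta(w)>\theta(\xi)$ for $w\ne\pm\xi$, and that $2D^2\log\theta(\xi)\ge D^2G(\xi)$.

Suppose that $\partial_v^2G(\xi)=0$. By \eqref{Ghess} and \eqref{add},
\[
\sum_c\Theta_c(z)\,\partial_v(\Theta_c/\theta^2)(\xi)=0\qquad\text{for all }z\in\T .
\]
Hence $\partial_v(\Theta_c/\theta^2)(\xi)=0$ for all $c$, and $\partial_v=0$ by Theorem A(ii). Thus the Hessian is positive definite.

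\smallskip
(b) Take $\xi=e_j$. Since $\rho(z,\cdot)$ is even and periodic, its gradient vanishes at $e_j$. So $D^2G(e_j)=0$, and \eqref{key} gives $D^2f(e_j)=-2D^2\log\theta(e_j)\le0$.

Let $\psi(w)=\theta(w+e_j)^2/\theta(w)^2$. This function has a critical point at $e_j$, and
\[
D^2\log\psi(e_j)=2D^2\log\theta(0)-2D^2\log\theta(e_j)
\]
is negative definite. The numerator of $\psi$ is one of the functions $A_{d'}\in\overline{\mathcal C}$. Hence Lemma \ref{Lindex} applies to $f+\varepsilon\psi$ for every $\varepsilon>0$, and shows that $e_j$ is its global maximum. Letting $\varepsilon\to0$, we get $f\le f(e_j)=0$. The claim now follows from \eqref{key} and \eqref{Gpos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Suppose first that $\Lambda$ is rectangular, say $p_3=0$. The series in \eqref{Z} is then $\vartheta_1(2\pi w_1)\vartheta_2(2\pi w_2)$. By Lemma \ref{L1d}(i), each factor has just two critical points, a nondegenerate maximum at $0$ and a nondegenerate minimum at $\frac12$. So Case A holds, with a nondegenerate minimum at $e_3$.

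Now let all $p_j$ be positive. By \eqref{posdir}, each half period either has a positive semidefinite Hessian or is a nondegenerate saddle. If some half period has a positive semidefinite Hessian, it is the unique global minimum, by Proposition \ref{Pmin}(b). The proposition then excludes a second such half period, and also any nontrivial critical point. This is Case A.

Otherwise the three half periods are nondegenerate saddles, so the minimum of $\theta$ is attained at a nontrivial critical point $\xi$. By Proposition \ref{Pmin}(a), the points $\pm\xi$ are nondegenerate and are the only nontrivial critical points. This is Case B.
\end{proof}

\section{Proof of Theorem \ref{Th2} and Theorem \ref{Th3}}\label{S4}

We first show that, as $p_3$ grows, the half period $e_3$ can turn from a minimum into a saddle, but never the other way. Throughout, we work in the fixed coordinates $w$.

\begin{lemma}\label{Lcross}
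Fix $p_1,p_2>0$, and let $\eta(p_3)$ be the smallest eigenvalue of $D^2\log\theta(e_3)$. If $p_3>0$ and $\eta(p_3)=0$, then this eigenvalue is simple and $\eta'(p_3)<0$.
\end{lemma}

\begin{proof}
The eigenvalue is simple by \eqref{posdir}. Let $u=\log\theta$, and let $v$ be a unit vector in the kernel of $D^2u(e_3)$. The series in \eqref{Z} satisfies $\partial Z/\partial p_3=\partial_3^2Z$, that is,
\[
\frac{\partial u}{\partial p_3}=\partial_3^2u+(\partial_3u)^2 .
\]
Apply $\partial_v^2$ and evaluate at $e_3$, where $\partial_3u=\partial_v\partial_3u=0$. This gives
\[
\eta'(p_3)=\partial_3^2(\partial_v^2u)(e_3).
\]
Now $\partial_v^2u=F/\theta^2$, where
\[
F=\theta\,\partial_v^2\theta-(\partial_v\theta)^2=\frac12\frac{d^2}{ds^2}E_{sv}\Big|_{s=0}\in V_\R .
\]
For odd $(c,d)$ we have $\theta_{c,d}(0)=0$, so \eqref{Edelta} gives
\[
F(\delta_{c,d})=e^{\pi c\cdot Qc/2}\big(\partial_v\theta_{c,d}(0)\big)^2\ge0 .
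\]
Thus $F\in\overline{\mathcal C}$. It is not a multiple of $\theta^2$, since $\partial_v^2u(0)<0=\partial_v^2u(e_3)$. Lemma \ref{Lconcave} now gives $\eta'(p_3)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The function $\eta$ is continuous on $[0,\infty)$, and $\eta(0)>0$ by the rectangular case. If $p_3=p_j$ with $j\in\{1,2\}$, then $\theta(e_3)=\theta(e_j)$ by \eqref{Z}. In that case $e_3$ is not the unique global minimum, so $\eta(p_3)<0$ by Proposition \ref{Pmin}(b).

By Lemma \ref{Lcross}, $\eta$ therefore has exactly one zero $\sigma(p_1,p_2)$. This zero lies in $(0,\min\{p_1,p_2\})$, and $\eta$ is positive before it and negative after it. The function $\sigma$ is symmetric by \eqref{Z}, and real analytic by the implicit function theorem.

Now let $p_1\ge p_2\ge p_3>0$. Then $p_2>\sigma(p_1,p_3)$ and $p_1>\sigma(p_2,p_3)$. Permuting the indices in the argument above, we see that $e_1$ and $e_2$ are saddles. So Case A holds exactly when $\eta(p_3)\ge0$, and the minimum is then at $e_3$. Finally, as $p_3\downarrow\sigma$, every limit point of the minima $\pm\xi$ minimizes $\theta$ for $p_3=\sigma$, and hence equals $e_3$.
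\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The first two assertions are the cases $p_3=0$ and $p_3=p_2$ of Theorem \ref{Th2}. Assume that $0<p_3<p_2\le p_1$. The $p_j$ are proportional to $t$, so Lemma \ref{Lgrad} gives $K_{12}=o(K_{13})$ and $K_{12}=o(K_{23})$ as $t\to\infty$. By \eqref{hess}, Case A holds for large $t$.

For small $t$, let $v$ be a Euclidean unit vector perpendicular to $\omega_3$. The first series in \eqref{H} gives
\[
\frac{\partial_v^2H_t(e_3)}{H_t(e_3)}=-\frac1{2t}+\frac1{4t^2}\,
\frac{\sum_\lambda(v\cdot\lambda)^2e^{-|e_3-\lambda|^2/4t}}{\sum_\lambda e^{-|e_3-\lambda|^2/4t}} .
\]
Since all Selling parameters are positive, $0$ and $\omega_3$ are the only lattice points closest to $e_3$ \cite{CS}. Neither contributes to the numerator, so the last term is exponentially small as $t\to0$. Hence $e_3$ is a saddle, and Case B holds by Theorem \ref{Th2}.
\end{proof}

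\begin{proof}[Proof of Theorem \ref{Th3}]
(a) Let $s_1=\sin(\varphi_2-\varphi_3)$, $s_2=\sin(\varphi_3-\varphi_1)$ and $s_3=\sin(\varphi_1-\varphi_2)$. These all vanish exactly at the trivial critical points. With $\varphi_3=0$, the triangle $\Delta$ is given by $\varphi_1<\pi$, $\varphi_2>-\pi$ and $\varphi_1-\varphi_2>\pi$. So the $s_j$ are all negative exactly on $\Delta$, and all positive exactly on $-\Delta$.

At any other point $x\in\T$ there are indices with $s_i\ge0\ge s_j$ and $s_i\ne s_j$. Let $l$ be the third index. Formula \eqref{grad} reads
\[
\partial_lZ=\pm(K_{jl}s_i-K_{il}s_j),
\]
with a sign that depends only on the indices. Hence $\partial_lH_t(x)$ is nonzero, and its sign does not depend on $t$. The decay of $\mathcal F$ allows us to differentiate \eqref{U} under the integral sign, and we get $\partial_lU_{\mathcal F}(x)\ne0$.

\smallskip
(b) Here $p_1>p_2=p_3=:p$. By \eqref{triple}, $\vartheta(p;s)\vartheta(p;s+\pi)=\gamma\,\vartheta(2p;2s+\pi)$ for a constant $\gamma>0$. Then \eqref{Z} gives
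\[
Z(\phi,0,\pi)=\gamma\,\vartheta(2p+4p_1;2\phi+\pi).
\]
Thus $\partial_1^2H_1(e_3)>0$. The form $(v_2-v_3)^2$ is positive semidefinite and vanishes only in the direction $\partial_1$. So the form
\[
\partial_v^2H_1(e_3)+B(v_2-v_3)^2
\]
is positive definite for some $B>0$.

As $t\to\infty$, Lemma \ref{Lgrad} gives $K_{12},K_{13}=o(K_{23})$. By \eqref{hess}, a suitable positive multiple of $\partial_v^2H_t(e_3)$ therefore tends to $B(v_2-v_3)^2$. So we can fix $t$ and $A_0>0$ such that $e_3$ is a nondegenerate local minimum of $H_1+A_0H_t$. On the other hand, $e_3$ is a nondegenerate saddle of $H_1$, by Corollary \ref{Cor}.

On a small circle around $e_3$, the field $\nabla(H_1+AH_t)$ thus has degree $-1$ for $A=0$ and degree $1$ for $A=A_0$. For some $A\in(0,A_0)$ it must vanish at a point $x$ of this circle. It then vanishes at $-x$, which is the opposite point of the circle. The reflection that exchanges $\omega_2$ and $\omega_3$ preserves $\Lambda$, and gives two more critical points near $e_2$. With the four trivial ones, this makes at least eight.
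\end{proof}

\section{Appendix: the proof of Lemma \ref{L1d}}

Each factor in \eqref{triple} is positive for $|u|\le1$, and
\[
\frac{\partial_ug(p;u)}{g(p;u)}=\sum_{n\ge1}\frac1{\cosh((2n-1)p)+u}>0 .
\]
This proves (i), including the limits as $p\to\infty$.

For (ii), the heat equation gives $\vartheta''/\vartheta=\partial_p\log\vartheta$. Hence, for $0<s<\pi$,
\[
\Big(\frac{\vartheta''}{\vartheta}\Big)'=\partial_p\Big(\frac{\vartheta'}{\vartheta}\Big)
=\sin s\sum_{n\ge1}\frac{(2n-1)\sinh((2n-1)p)}{\big(\cosh((2n-1)p)+\cos s\big)^2}>0 .
\]

For (iii), we separate the even and odd terms of the series and find that
\[
a(s):=\vartheta\Big(\frac p4;\frac s2\Big)=\vartheta(p;s)+\chi(p;s),\qquad
b(s):=\vartheta\Big(\frac p4;\pi-\frac s2\Big)=\vartheta(p;s)-\chi(p;s).
\]
By (i), $a$ and $b$ are positive, and $a'<0<b'$ on $(0,2\pi)$. Also $a(\pi)=b(\pi)$. So $\chi=(a-b)/2$ has negative derivative on $(0,2\pi)$ and vanishes at $\pi$. Being even, it is positive on $(-\pi,\pi)$. Finally, $\chi/\vartheta=(a-b)/(a+b)$ is strictly decreasing on $(0,\pi)$, because $a/b$ is. \qed

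\end{document}
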